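\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ah}{\mathfrak{a}_{\mathfrak{h}}}
\newcommand{\even}{\mathrm{even}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Zariski dense surface groups of every genus]{Zariski dense discontinuous surface groups of every genus for homogeneous spaces of reductive type}
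\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group and $\Gamma$ a closed surface group of genus $g\geq2$. We prove that a homomorphism $\Gamma\to G$ is a limit of Zariski-dense ones if and only if it is not maximal in any simple factor of Hermitian non-tube type. This removes the genus restriction from theorems of Kim--Pansu and Kannaka--Okuda--Tojo, and answers the question of Kim and Pansu on exceptional groups. We then show that every homogeneous space $G/H$ of reductive type with a proper $SL(2,\R)$-action has Zariski-dense discontinuous surface groups of every genus $g\geq 2$. If $G/H$ is symmetric, or if $G$ is complex, such groups exist as soon as some discontinuous group for $G/H$ is not virtually abelian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\Gamma_g$ be the fundamental group of a closed oriented surface $\Sigma_g$ of genus $g\geq2$, and let $G$ be a real reductive group. This paper determines exactly which homomorphisms $\Gamma_g\to G$ are limits of Zariski-dense ones. We use the answer to construct, in every genus, Zariski-dense surface groups acting properly on a large class of homogeneous spaces of $G$, symmetric or not.

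A \emph{discontinuous group} for $G/H$ is a discrete subgroup of $G$ whose action on $G/H$ is proper and free. For non-compact $H$, the study of such groups goes back to Kobayashi \cite{Kob89}. Our motivation is the following problem, studied by Kannaka, Okuda and Tojo \cite{KOT}.

\begin{problem}\label{prob:main}
For which homogeneous spaces $G/H$ of reductive type, and for which $g$, is there a discontinuous group isomorphic to $\Gamma_g$ and Zariski-dense in $G$?
\end{problem}

\subsection{Zariski-dense small deformations in every genus}

We begin with the part of the problem that does not involve $H$.

\begin{problem}\label{prob:deform}
Which $\varphi\in\Hom(\Gamma_g,G)$ are limits of representations with Zariski-dense image?
\end{problem}

There is one known obstruction, due in general to Burger--Iozzi--Wienhard \cite{BIW}. The Hermitian simple Lie algebras of non-tube type are
\[
\mf{su}(p,q)\ \ (p>q\geq1),\qquad \mf{so}^*(4n+2)\ \ (n\geq2),\qquad \mf e_{6(-14)},
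\]
and a representation with maximal Toledo invariant in one of the corresponding groups is never Zariski-dense (see Section~\ref{sec:toledo}).

\begin{definition}
We call $\varphi\in\Hom(\Gamma_g,G)$ \emph{obstructed} if $\g$ has a Hermitian simple ideal of non-tube type such that the projection of $\varphi$ to its adjoint group is maximal.
\end{definition}

The earlier results in the converse direction assume that the genus is large.
\begin{itemize}
\item Kim and Pansu gave a criterion for $g\geq2(\dim G)^2$ in \cite{KP14}. In that range they showed that there is no other obstruction when $G$ is simple of real rank one \cite{KP14} or classical \cite[Theorem 1]{KP15}. They expected the genus assumption to be unnecessary, and asked whether the result holds for exceptional groups \cite[Section 1.1]{KP15}.
\item Let $\Gamma_g$ be realized as a discrete subgroup of $SL(2,\R)$, and let $\rho\colon SL(2,\R)\to G$ be a Lie group homomorphism. Write $G^\rho_{\even}$ for the Zariski identity component of the centralizer of $\rho(-I)$ in $G$. For large $g$, the representation $\rho|_{\Gamma_g}$ is a limit of representations with Zariski closure $G^\rho_{\even}$ \cite[Theorem 1.6]{KOT}. Kannaka and Kobayashi \cite{KK} have since obtained an analogue for suitably chosen lattices of $Spin(n,1)$.
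\end{itemize}

Our first theorem is a complete answer to Problem~\ref{prob:deform}.

\begin{theorem}\label{thm:deform}
Let $G$ be any real reductive group and $g\geq2$. A homomorphism $\varphi\colon\Gamma_g\to G$ is a limit of Zariski-dense representations if and only if it is not obstructed.
\end{theorem}

It settles both questions of Kim and Pansu, as well as \cite[Problem 1.3]{KOT}. It also implies the following.

\begin{corollary}\label{cor:even}
For every $\rho\colon SL(2,\R)\to G$ and every $g\geq2$, the representation $\rho|_{\Gamma_g}$ is a limit of representations with Zariski closure $G^\rho_{\even}$.
\end{corollary}

The framework of the proof is that of Goldman \cite{Gol85} and Kim--Pansu \cite{KP14}. One replaces $\Hom(\Gamma_g,G)$ locally by a quadratic cone, and studies the quadratic forms attached to the center of the centralizer of $\varphi$. We add three ingredients. Proposition~\ref{prop:regular} passes from smooth points to Zariski-dense ones in every genus. Lemma~\ref{lem:bracket} deals with the semisimple part of the centralizer in every genus. Proposition~\ref{prop:definite} identifies the remaining case by a uniform argument, in place of a case-by-case analysis.

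\subsection{Zariski-dense discontinuous surface groups beyond symmetric spaces}

We return to Problem~\ref{prob:main}. The notation $\mf a$, $\mf b_+$, $W$, $\ah$ is recalled in Section~\ref{sec:proper}. For free groups the answer is known.

\begin{fact}[Benoist \cite{Ben96}; see {\cite[Appendix]{KOT}} for reductive $G$]\label{fact:benoist}
The space $G/H$ has a discontinuous group which is not virtually abelian if and only if $\mf b_+\not\subset W\ah$. It then has a free Zariski-dense one.
\end{fact}

For symmetric $G/H$, Okuda \cite{Oku13} proved that Benoist's condition yields a proper $SL(2,\R)$-action, and \cite[Theorem 1.13]{KOT} provides Zariski-dense discontinuous surface groups of high genus. For general $G/H$, Boche\'nski and Morita \cite{BM} constructed a discontinuous surface group inside any subgroup $L$ that is locally isomorphic to $SL(2,\R)\times SL(2,\C)$ and satisfies $\mf a_{\mf l}\not\subset W\ah$. We allow any number of factors, and obtain Zariski density in every genus.

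\begin{theorem}\label{thm:proper}
Let $G/H$ be a homogeneous space of reductive type, and let
\[
\psi\colon SL(2,\R)\times S_1\times\dots\times S_k\longrightarrow G\qquad(k\geq0)
\]
be a Lie group homomorphism, where each $S_i$ is $SL(2,\C)$ or $SU(2,1)$. Let $\mf a_\psi$ be the image of a maximal split abelian subspace, conjugated into $\mf a$. If $\mf a_\psi\not\subset W\ah$, then for every $g\geq2$ there is a discontinuous group for $G/H$ which is isomorphic to $\Gamma_g$ and Zariski-dense in $G$.
\end{theorem}

By the properness criterion, the case $k=0$ reads as follows.

\begin{corollary}\label{cor:sl2}
If $SL(2,\R)$ acts properly on $G/H$ via a homomorphism to $G$, then $G/H$ has Zariski-dense discontinuous surface groups of every genus $g\geq2$.
\end{corollary}

No exception is needed for groups of non-tube type. When the given $SL(2,\R)$ is obstructed, we replace it by a suitable $SL(2,\R)\times SU(2,1)$. From Theorem~\ref{thm:proper} we deduce a full answer to Problem~\ref{prob:main} in the following cases.

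\begin{theorem}\label{thm:criterion}
Let $G/H$ be a homogeneous space of reductive type. Assume either that $G/H$ is symmetric, or that each simple ideal of $\g$ is complex, has real rank at most $2$, or is one of
\begin{gather*}
\mf{sl}(n,\mathbb H),\qquad \mf{sp}(p,q),\qquad \mf e_{8(-24)},\\
\mf{su}(p,q)\ \ (p\geq2q-1),\qquad \mf{so}(p,q)\ \ (p\geq3q-1).
\end{gather*}
Then the following are equivalent:
\begin{enumerate}
\item $\mf b_+\not\subset W\ah$.
\item Some discontinuous group for $G/H$ is not virtually abelian.
\item For every $g\geq2$, some discontinuous group for $G/H$ is isomorphic to $\Gamma_g$ and Zariski-dense in $G$.
\end{enumerate}
\end{theorem}

For the groups listed, and for arbitrary reductive $H$, this answers both parts of \cite[Problem 5.7]{KOT} affirmatively. It also shows that these groups cannot provide the space predicted by \cite[Conjecture 5.1]{BM}, on which a non-abelian free group acts properly but no surface group does. We do not settle that problem or that conjecture for the remaining groups; see Section~\ref{sec:example}.

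\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the known results that we use. Theorem~\ref{thm:deform} and Corollary~\ref{cor:even} are proved in Section~\ref{sec:deform}, and Theorems~\ref{thm:proper} and~\ref{thm:criterion} in Section~\ref{sec:disc}. Section~\ref{sec:example} gives an example and a case left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
We use the conventions of \cite{KOT}. A \emph{real reductive group} $G$ is an open subgroup of $\mathbf G(\R)$, where $\mathbf G$ is a connected reductive $\R$-group. Zariski density in $G$ means Zariski density in $\mathbf G$. The space $G/H$ is \emph{of reductive type} if $H$ is closed, has finitely many components, and is stable under a Cartan involution.

We write $\g_{ss}=\bigoplus_j\g_j$ for the decomposition of $[\g,\g]$ into simple ideals, and $B$ for the Killing form. For $\varphi\colon\Gamma_g\to G$, we denote by $\varphi_j$ the induced representation into the real points $G_j$ of the adjoint group of $\g_j$. We call $\varphi$ \emph{reductive} if the Zariski closure of its image is reductive.

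We fix a presentation $\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]=1\rangle$, with word length $|\cdot|$, and an embedding of $\Gamma_g$ as a discrete subgroup of $SL(2,\R)$. We put
\[
A_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Homomorphisms from $\mf{sl}(2,\R)$, $\mf{sl}(2,\C)$ or $\mf{su}(2,1)$ to $\g$ integrate to $SL(2,\R)$, $SL(2,\C)$ or $SU(2,1)$, and we use the same letter for both.

\subsection{The properness criterion}\label{sec:proper}
Let $\theta$ be a Cartan involution of $G$, with fixed group $K$ and decomposition $\g=\mf k+\mf p$. Fix a maximal abelian subspace $\mf a\subset\mf p$, with Weyl group $W$, closed chamber $\mf a_+$ and longest element $w_0$. Put $\mf b=\{A\in\mf a\mid w_0A=-A\}$ and $\mf b_+=\mf b\cap\mf a_+$. The Cartan projection $\mu\colon G\to\mf a_+$ is defined by $x\in K\exp(\mu(x))K$. After conjugating $H$, we may assume that $\ah=\mf a\cap\mf h$ is a maximal split abelian subspace of $\mf h$, and that $\mu(H)=W\ah\cap\mf a_+$.

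\begin{fact}[Kobayashi \cite{Kob89,Kob96}, Benoist \cite{Ben96}]\label{fact:proper}
A closed subgroup $L$ of $G$ acts properly on $G/H$ if and only if the distance from $\mu(x)$ to $W\ah$ tends to infinity as $x\to\infty$ in $L$. In particular, if $\rho\colon SL(2,\R)\to G$ satisfies $\rho(A_0)\in\mf a$, the action via $\rho$ is proper if and only if $\rho(A_0)\notin W\ah$.
\end{fact}

\subsection{Toledo invariants}\label{sec:toledo}
Let $\g$ be simple Hermitian of real rank $r$, and let $\kappa$ be the K\"ahler form of its symmetric space, normalized to have minimal holomorphic sectional curvature $-1$. If $\varphi$ takes values in the identity component $G^0$, its Toledo invariant is $T(\varphi)=\frac1{2\pi}\int_{\Sigma_g}f^*\kappa$, where $f$ is a smooth $\varphi$-equivariant map to the symmetric space. It is locally constant in $\varphi$, is multiplicative under finite covers, and satisfies the Milnor--Wood inequality $|T(\varphi)|\leq(2g-2)r$. We call $\varphi$ \emph{maximal} if equality holds. If $\varphi(\Gamma_g)\not\subset G^0$, we apply this definition to a subgroup of finite index. Maximality is an open and closed condition.

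\begin{fact}[{\cite[Theorem 5]{BIW}}]\label{fact:BIW}
The Zariski closure of a maximal representation is reductive, has compact centralizer, and has a symmetric space of tube type. In particular, it is a proper subgroup if $\g$ is of non-tube type.
\end{fact}

The restricted root system of $\g$ is $C_r=\{\pm2\varepsilon_i,\pm\varepsilon_i\pm\varepsilon_j\}$ in the tube case and $BC_r=C_r\cup\{\pm\varepsilon_i\}$ otherwise \cite{Moo}. The spaces $\g_{\pm2\varepsilon_i}$ generate a $\theta$-stable subalgebra $\mf{sl}(2,\R)^r$, a \emph{maximal polydisk}. Its factors complexify to root subalgebras of $\g_\C$. If all $r$ disks are parametrized holomorphically, the diagonal representation of $\Gamma_g\subset SL(2,\R)$ is maximal.

At the base point, $\kappa(X,Y)$ is a constant multiple of $B(z,[X,Y])$, where $z$ spans the center of $\mf k$. Let $S$ be a connected reductive group and $\psi\colon S\to G$ a homomorphism compatible with Cartan involutions. The formula for $\kappa$ shows that its pullback is a linear combination of the K\"ahler forms of the Hermitian simple factors of $S$. So there are constants $n_j$, indexed by those factors, with
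\begin{equation}\label{eq:linear}
T(\psi\circ\varphi)=\sum_jn_jT(\varphi_j)\qquad\text{for all }\varphi\colon\Gamma_g\to S.
\end{equation}

\begin{fact}[Meyer's signature formula \cite{Mey}; see \cite{KP14}]\label{fact:meyer}
Let $E\neq0$ be a real symplectic $\Gamma_g$-module with no non-zero invariant vector. The cup product is a non-degenerate symmetric form on $H^1(\Gamma_g,E)$. It is definite if and only if $\Gamma_g\to Sp(E)$ is maximal.
\end{fact}

\subsection{Local structure of the representation variety}
For $x=(x_1,y_1,\dots,x_n,y_n)\in G^{2n}$, put $\Phi_n(x)=\prod_i[x_i,y_i]$, viewed as a real point of the derived group of $\mathbf G$. Let $k(x)$ be the dimension of the centralizer of $x$ in $\g_{ss}$. We call $\varphi\in\Hom(\Gamma_g,G)=\Phi_g^{-1}(1)$ \emph{regular} if $k(\varphi)=0$.

\begin{fact}[Goldman \cite{Gol84}]\label{fact:goldman}
The cokernel of $d\Phi_n$ at $x$ has dimension $k(x)$. Hence $\Hom(\Gamma_g,G)$ is a manifold near a regular point. For semisimple $G$, its Zariski tangent space at $\varphi$ has dimension $(2g-1)\dim G+k(\varphi)$.
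\end{fact}

\begin{fact}[Goldman--Millson \cite{GM}, Simpson {\cite[Corollary 2.4]{Sim}}; see {\cite[Section 3]{KP14}}]\label{fact:cone}
Let $G$ be semisimple and $\varphi$ reductive. The germ at $\varphi$ of the real analytic space $\Hom(\Gamma_g,G)$ is isomorphic to the germ at $0$ of the cone
\[
\{u\in Z^1(\Gamma_g,\g)\mid[u\cup u]=0\text{ in }H^2(\Gamma_g,\g)\}.
\]
\end{fact}

Comparing the dimensions of Zariski tangent spaces, one sees that regular representations correspond to the points of the cone at which $u\mapsto[u\cup u]$ is a submersion.

\section{Deformations of surface group representations}\label{sec:deform}

In this section we prove Theorem~\ref{thm:deform}. Throughout, $g\geq2$.

\subsection{From regular to Zariski-dense representations}

\begin{proposition}\label{prop:regular}
Every regular representation $\Gamma_g\to G$ is a limit of Zariski-dense ones.
\end{proposition}

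\begin{proof}
\emph{Step 1. For $n,k\geq1$, the set $E_k=\{x\in\mathbf G(\C)^{2n}\mid k(x)=k\}$ has codimension greater than $k$.}

For $d>0$ let $D_d$ be the set of $\zeta\in(\g_{ss})_\C$ whose orbit has dimension $d$. By the Jordan decomposition, $D_d$ is a finite union of sets of the form $\mathbf G(\C)\cdot(\mf c'+e)$. Here $\mf c'$ is open in the center $\mf c$ of a Levi subalgebra $\mf l$ of $(\g_{ss})_\C$, the element $e\in\mf l$ is nilpotent, and
$d\geq\dim(\g_{ss})_\C-\dim\mf l\geq2\dim\mf c$.
Thus $\dim D_d\leq 3d/2$. The pairs $(x,\zeta)$ with $\zeta\in D_d$ fixed by $x$ therefore form a set of dimension at most
\[
3d/2+2n(\dim G-d)<2n\dim G.
\]
The pairs with $x\in E_k$ and $\zeta\neq0$ fixed by $x$ form a set of dimension $\dim E_k+k$. Step 1 follows.

\emph{Step 2.} Write a representation as $(x,y)\in G^2\times G^{2g-2}$, with $\Phi_1(x)\Phi_{g-1}(y)=1$. Let $U$ be a non-empty open set of regular representations. By upper semicontinuity, we may shrink $U$ so that $k(x)=k_1$ and $k(y)=k_2$ are constant on it. By Fact~\ref{fact:goldman}, the differential of the projection $U\to G^2$ has cokernel of dimension at most $k_2$. The image of this projection lies in $E_{k_1}$. So $k_1>0$ implies $k_1<k_2$, by Step 1. In the same way, $k_2>0$ implies $k_2<k_1$. Hence $k_1=k_2=0$, and $U\to G^2$ is an open map.

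\emph{Step 3.} It remains to recall why pairs generating a Zariski-dense subgroup are dense in $G^2$. Outside countably many proper subvarieties, an element $a$ generates a Zariski-dense subgroup of a maximal torus $\mathbf T$. Only finitely many subalgebras of $\g_\C$ contain $\mf t_\C$, and the only ideal among them is $\g_\C$. Take $b$ outside the normalizers of the others. Then the Zariski closure of $\langle a,b\rangle$ has Lie algebra $\g_\C$.
\end{proof}

\subsection{Two lemmas on quadratic maps}

We call a smooth map \emph{good} if, in each of its fibers, the points where it is a submersion are dense. We call a quadratic form \emph{indefinite} if it takes both signs. The first lemma is essentially the balancedness criterion of \cite{KP14}.

\begin{lemma}\label{lem:torus}
Let an abelian real Lie algebra $\mf t$ act by semisimple elements of $\mf{sp}(V,\omega)$ on a real symplectic space $V$. Define $\nu\colon V\to\mf t^*$ by $\nu(v)(\zeta)=\omega(\zeta v,v)$. If $v\mapsto\omega(\zeta v,v)$ is indefinite for every $\zeta\neq0$, then $\nu$ is good.
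\end{lemma}

\begin{proof}
The zero weight space plays no role, and we discard it. Grouping the weights into sets $\{\pm\lambda,\pm\bar\lambda\}$ gives an $\omega$-orthogonal decomposition $V=\bigoplus V_j$. On $V_j$ we have $\nu=l_j\circ p_j$, where $l_j$ is $\R$-linear and $p_j(v)$ is a non-zero constant multiple of $\omega(v_\lambda,v_{-\lambda})$. If $\lambda$ is real or purely imaginary, we take $p_j$ real-valued; it is a non-degenerate quadratic form. Otherwise $p_j$ is a non-degenerate complex quadratic form on $V_j\simeq V_\lambda\oplus V_{-\lambda}$. In each case $p_j$ is a submersion away from $0$, its image $C_j$ is a half-line, $\R$ or $\C$, and every interior point of $C_j$ is the value of $p_j$ at a non-zero vector.

Put $l=\sum l_j$ and $C=\prod C_j$. By hypothesis, no $\zeta\neq0$ is non-negative on the convex cone $l(C)$. So $l(C)=\mf t^*$. Take $c'$ in the interior of $C$, and $c''\in C$ with $l(c'')=-l(c')$. Then $c=c'+c''$ is an interior point with $l(c)=0$.

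Given $v\in V$ and a small $\epsilon>0$, we can find non-zero vectors $v_j'$ near $v_j$ with $p_j(v'_j)=p_j(v_j)+\epsilon c_j$. Then $\nu(v')=\nu(v)$, and $\nu$ is a submersion at $v'$.
\end{proof}

\begin{lemma}\label{lem:bracket}
For a real semisimple Lie algebra $\mf s$, the following map is good:
\[
m_{\mf s}\colon\mf s^g\times\mf s^g\to\mf s,\qquad m_{\mf s}(X,Y)=\sum_{i=1}^g[X_i,Y_i].
\]
\end{lemma}

\begin{proof}
Let $U$ be a non-empty open subset of a fiber. Choose $(X,Y)\in U$ so that the generalized kernel $\mf l$ of $\ad Y_1$ has the least possible dimension. Since $\mf l$ is the centralizer of the semisimple part of $Y_1$, it is reductive and $\mf s=\mf l\oplus\mf l^\perp$. The $\mf l$-component of $m_{\mf s}(X,Y)$ is
\begin{equation}\label{eq:lcomp}
\sum_{i\geq1}[X_i^{\mf l},Y_i^{\mf l}]+\sum_{i\geq2}[X_i^\perp,Y_i^\perp]^{\mf l},
\end{equation}
and $\ad Y_1$ is invertible on $\mf l^\perp$. We therefore have:
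\begin{itemize}
\item[$(*)$] After any small change of $(X,Y)$ that keeps $Y_1$ in $\mf l$ and preserves \eqref{eq:lcomp}, a small correction of $X_1^\perp$ gives a point of $U$.
\end{itemize}

We claim that $\mf d=[\mf l,\mf l]$ is zero. Suppose not, and let $(x,y)$ be the $\mf d$-component of $(X,Y)$. By $(*)$ and the minimality of $\dim\mf l$, the element $y_1'$ is nilpotent for every $(x',y')$ near $(x,y)$ in the same fiber of $m_{\mf d}$. Put
\[
N=\Big\{\delta\in\mf d^g\ \Big|\ \sum_i[x_i,\delta_i]=0\Big\}.
\]
The map $m_{\mf d}$ is unchanged if we first add $\delta\in N$ to $y$, and then replace $(y_1,x_i)$ by $(y_1+\epsilon y_i,\,x_i-\epsilon x_1)$ for some $i\geq2$. Hence $y_1+\delta_1+\epsilon(y_i+\delta_i)$ is isotropic for the Killing form of $\mf d$ whenever $\delta\in N$ and $\epsilon$ are small. Taking the terms quadratic in $\delta$, we see that the projection $N_i$ of $N$ to each factor $\mf d$ is totally isotropic. Let $\mf d^x$ be the common centralizer of the $x_i$ in $\mf d$. Then
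\[
(g-1)\dim\mf d+\dim\mf d^x=\dim N\leq\sum_i\dim N_i\leq\frac g2\dim\mf d .
\]
This forces $g=2$, $\mf d^x=0$ and $N=N_1\times N_2$. Since $(x_2,x_1)\in N$, we get $(x_2,0)\in N$, that is, $[x_1,x_2]=0$. So $x_1,x_2\in\mf d^x=0$, which gives $\mf d=\mf d^x=0$. This contradiction proves the claim.

Thus $\mf l$ is a Cartan subalgebra, and \eqref{eq:lcomp} reduces to its second sum. Up to a factor $2$, that sum is the map $\nu$ of Lemma~\ref{lem:torus} for the action of $\mf l$ on $(\mf l^\perp)^{2g-2}$. For $0\neq\zeta\in\mf l$, the form $\sum_{i\geq2}B(\zeta,[X_i^\perp,Y_i^\perp])$ is non-zero and odd in $Y$, hence indefinite. By Lemma~\ref{lem:torus} and $(*)$, there is a point of $U$, with the same $Y_1$, at which $\nu$ is a submersion. Varying $X_1^\perp$ supplies the directions in $\mf l^\perp$, so $m_{\mf s}$ is a submersion there.
\end{proof}

Now let $G$ be semisimple and $\varphi$ reductive. The centralizer $\mf z$ of $\varphi$ in $\g$ is reductive, and $B$ is non-degenerate on it. Write $\mf z=\mf c\oplus\mf s$, where $\mf s$ is semisimple and the center $\mf c$ consists of semisimple elements. Poincar\'e duality identifies $H^2(\Gamma_g,\g)$ with $\mf z$. For $u\in H^1(\Gamma_g,\g)$ and $\zeta\in\mf c$, put
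\[
Q(u)=[u\cup u]\in\mf z,\qquad q_\zeta(u)=B(\zeta,Q(u)).
\]
Then $q_\zeta(u)=\omega(\zeta u,u)$, where $\omega$ is the symplectic form defined by $B$ and the cup product.

\begin{proposition}\label{prop:cone}
If $q_\zeta$ is indefinite for every non-zero $\zeta\in\mf c$, then regular representations are dense in a neighborhood of $\varphi$.
\end{proposition}

\begin{proof}
We have $H^1(\Gamma_g,\g)=\mf c^{2g}\oplus\mf s^{2g}\oplus V$ with $V=H^1(\Gamma_g,\mf z^\perp)$. Since $[\mf z,\mf z^\perp]\subset\mf z^\perp$,
\[
Q(c,X,Y,v)=2m_{\mf s}(X,Y)+Q(v).
\]
Start from any zero of $Q$. By Lemma~\ref{lem:bracket}, move $(X,Y)$ slightly within its fiber so that $m_{\mf s}$ is a submersion there. By Lemma~\ref{lem:torus}, move $v$ by a much smaller amount so that the $\mf c$-component of $Q|_V$ is a submersion at $v$ and keeps its value. The resulting error lies in $\mf s$, and we cancel it by a small change of $(X,Y)$. We reach a zero at which $Q$ is a submersion. Now apply Fact~\ref{fact:cone}.
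\end{proof}

\subsection{The semidefinite case}

In this subsection $\g$ is simple. For a non-zero $\zeta\in\mf k$, let $L$ be its centralizer in $G$, and put $\mf m=[\zeta,\g]$. The group $L$ preserves the symplectic form $\Omega(X,Y)=B(\zeta,[X,Y])$ on $\mf m$. Let $\mf u$ be the sum of the eigenspaces of $\ad\zeta$ with eigenvalue in $\sqrt{-1}\,\R_{>0}$. Then $\mf m_\C=\mf u\oplus\bar{\mf u}$, and $\mf u$ is the nilradical of the parabolic subalgebra $\mf l_\C+\mf u$.

\begin{lemma}\label{lem:modules}
Let $\mf{sl}(2,\R)^r\to\mf l$ be a homomorphism compatible with Cartan involutions. Let $Z_i$ be the image of $Z_0$ from the $i$-th factor, and put $h_i=-\sqrt{-1}Z_i$. Assume that the diagonal representation of $\Gamma_g$ is maximal in $Sp(\mf m)$. Then $\mf u$ is a direct sum of $\theta$-stable submodules, each an even-dimensional irreducible module of one factor on which the other factors act trivially. Moreover, $\theta$ acts by one and the same sign on their highest weight vectors for $(h_1,\dots,h_r)$.
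\end{lemma}

\begin{proof}
Let $J$ be the complex structure on $\mf m$ that acts as $\sqrt{-1}\,\theta$ on $\mf u$. It preserves $\Omega$, the form $\Omega(X,JX)$ is definite, and $J$ commutes with $\mf l\cap\mf k$ and anticommutes with $\mf l\cap\mf p$. At the corresponding point of the Siegel space, the K\"ahler form is a multiple of $\tr(J[X,Y])$. So the Toledo invariant in question is a fixed multiple of $\tr_{\mf m}(J\sum_i\ad Z_i)$. Comparing with a maximal sum of standard modules, we find that maximality means
\begin{equation}\label{eq:trace}
|\tr_{\mf u}(\theta\circ\ad h)|=\dim_\C\mf u,\qquad h=h_1+\dots+h_r.
\end{equation}

The raising and lowering operators anticommute with $\theta$. So we can decompose $\mf u$ into irreducible modules whose highest weight vectors are eigenvectors of $\theta$. Consider one with highest weight $(d_1,\dots,d_r)$ and eigenvalue $\epsilon=\pm1$. On its weight $(d_i-2k_i)_i$, the involution $\theta$ acts by $\epsilon(-1)^{\sum k_i}$. Now
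\[
\Big(\sum_{k=0}^d(-1)^k,\ \sum_{k=0}^d(-1)^k(d-2k)\Big)=
\begin{cases}(1,0)&(d\text{ even}),\\(0,d+1)&(d\text{ odd}).\end{cases}
\]
Hence the trace of $\theta\circ\ad h$ on this module is $\epsilon(d_i+1)$ if exactly one entry $d_i$ is odd, and is $0$ otherwise. Its dimension is $\prod(d_i+1)$. The lemma follows from \eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{prop:definite}
Let $\g$ be simple and $\varphi$ reductive. Suppose that $q_\zeta$ is semidefinite for some non-zero $\zeta\in\mf c$. Then:
\begin{enumerate}
\item $\zeta\in\mf k$ for a suitable $\theta$, and $\varphi$ is maximal in $Sp(\mf m)$.
\item $\g$ is Hermitian of non-tube type. One can choose $\mf a\subset\mf l\cap\mf p$ so that $\mf m$ is the sum of the root spaces $\g_{\pm\varepsilon_i}$.
\item $\varphi$ is maximal in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(i).} The module $\mf m=[\zeta,\g]$ has no invariant vector, because $\mf z$ commutes with the semisimple element $\zeta$. On $H^1(\Gamma_g,\mf m)$, the form $q_\zeta$ is the cup product form of $\Omega$. It is non-degenerate, hence definite. Since $\zeta$ acts skew-symmetrically for this form, its eigenvalues on $H^1(\Gamma_g,\mf m_\C)$ are purely imaginary. Every eigenvalue of $\ad\zeta$ on $\mf m_\C$ occurs there, as $\chi(\Sigma_g)<0$. So $\zeta$ is elliptic, and Fact~\ref{fact:meyer} gives (i).

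\textbf{(ii).} Passing to a finite cover and choosing the orientation, we may assume that $\varphi(\Gamma_g)\subset L^0$ and that the Toledo invariant $T_{\mf m}(\varphi)$ in $Sp(\mf m)$ is positive. By \eqref{eq:linear}, $T_{\mf m}(\varphi)=\sum_jn_jT(\varphi_j)$, where $j$ runs over the Hermitian simple ideals of $\mf l$. There is at least one such ideal. In particular $\g$ is not complex, so $\g_\C$ is simple.

Choose the complex structures of these ideals so that $n_j\geq0$. Let $\mf s_1\oplus\dots\oplus\mf s_r$ be the sum of their maximal polydisks. Let $\varphi'\colon\Gamma_g\to L^0$ be the diagonal representation, parametrized so that each $T(\varphi'_j)$ is positive and maximal. The Milnor--Wood inequality gives
\begin{equation}\label{eq:MW}
T_{\mf m}(\varphi)=\sum_jn_jT(\varphi_j)\leq\sum_jn_jT(\varphi_j')=T_{\mf m}(\varphi').
\end{equation}
By (i), equality holds and $\varphi'$ is maximal in $Sp(\mf m)$. So Lemma~\ref{lem:modules} applies to $\bigoplus\mf s_i$.

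Put $Z=\sum Z_i$. The automorphism $\exp(\pi\ad Z)$ acts as $-1$ on $\mf u$, and therefore as $+1$ on $[\mf u,\mf u]\subset\mf u$. Hence $\mf u$ is abelian. Consequently $\mf l_\C+\mf u$ is the maximal parabolic subalgebra attached to a simple root with coefficient $1$ in the highest root. It follows that $\g_\C$ is not of type $G_2$, that $\mf l_\C=[\mf u,\bar{\mf u}]$, and that we may rescale $\zeta$ to act as $\sqrt{-1}$ on $\mf u$.

Each $(\mf s_i)_\C$ is a root subalgebra of $\g_\C$. Outside type $G_2$, a root string has at most three elements. So all the summands in Lemma~\ref{lem:modules} have dimension $2$, and $\ad Z=\epsilon\sqrt{-1}\,\theta$ on $\mf u$ for a single sign $\epsilon$. Put
\[
z=\tfrac12(\zeta-\epsilon Z)\in\mf k.
\]
Then $\ad z$ is $0$ on $\mf u\cap\mf k_\C$ and $\sqrt{-1}$ on $\mf u\cap\mf p_\C$, and it has the conjugate eigenvalues on $\bar{\mf u}$. Since $\mf l_\C=[\mf u,\bar{\mf u}]$, we conclude that $\ad z=0$ on $\mf k$ and $(\ad z)^2=-1$ on $\mf p$. Thus $\g$ is Hermitian.

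On $\mf l$ we have $\ad z=-\frac\epsilon2\ad Z$. So $\mf l\cap\mf p$ lies in the sum of the Hermitian ideals of $\mf l$. Let $A_i\in\mf s_i$ correspond to $A_0$. Then $\mf a=\bigoplus\R A_i$ is maximal abelian in $\mf l\cap\mf p$. Let $(\varepsilon_i)$ be the basis dual to $(A_i)$. Each $\mf s_i$ acts non-trivially on $\mf u$, because $\mf u$ and $\bar{\mf u}$ generate $\g_\C$. Hence the weights of $\mf a$ on $\mf m$ are exactly the $\pm\varepsilon_i$, and those on $\mf l$ are sums of two of these. Therefore $\mf a$ is maximal abelian in $\mf p$, and both $\varepsilon_i$ and $2\varepsilon_i$ are roots. The root system is $BC_r$, which proves (ii).

\textbf{(iii).} The subalgebra $\mf s_i$ is generated by $\g_{\pm2\varepsilon_i}$, and $\ad z=-\frac\epsilon2\ad Z_i$ on it. So $\bigoplus\mf s_i$ is a maximal polydisk of $\g$ with coherently oriented factors, and $\varphi'$ is maximal in $G$. Also $\epsilon\tr_{\mf u}(\theta\circ\ad h_i)>0$ for every $i$, so every $n_j$ is non-zero. Equality in \eqref{eq:MW} now gives $T(\varphi_j)=T(\varphi'_j)$ for all $j$. By \eqref{eq:linear} for $L^0\subset G$, the representations $\varphi$ and $\varphi'$ have the same Toledo invariant in $G$.
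\end{proof}

\subsection{Proof of Theorem \ref{thm:deform}}

\begin{proof}
If $\varphi$ is obstructed, so are all nearby representations, and none of them is Zariski-dense by Fact~\ref{fact:BIW}.

Suppose that $\varphi$ is not obstructed. By Proposition~\ref{prop:regular}, it is enough to approximate $\varphi$ by regular representations.

First let $\g$ be simple. Take a real parabolic subgroup, possibly $G$ itself, that is minimal among those containing $\varphi(\Gamma_g)$. The projection $\varphi_0$ of $\varphi$ to a Levi factor is reductive, and is a limit of conjugates of $\varphi$. It is not obstructed, since being obstructed is an open and conjugation-invariant condition. By Propositions~\ref{prop:definite} and~\ref{prop:cone}, regular representations are dense in a neighborhood of $\varphi_0$. This neighborhood contains a conjugate of $\varphi$, so $\varphi$ is a limit of regular representations.

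In general, approximate each $\varphi_j$ by a regular $\varphi'_j\colon\Gamma_g\to G_j$. For each generator $s$ of $\Gamma_g$, choose a small $\xi_s\in\g_{ss}$ such that $\varphi'(s)=\varphi(s)\exp\xi_s$ projects to $(\varphi'_j(s))_j$. The relator is sent to an element that is close to $1$ and lies in the finite center of the derived group. Hence it is sent to $1$, and $\varphi'$ is a regular representation close to $\varphi$.
\end{proof}

The next lemma will be used again in Section~\ref{sec:disc}.

\begin{lemma}\label{lem:odd}
Let $\g$ be simple Hermitian of non-tube type and real rank $r$. Let $\rho\colon SL(2,\R)\to G$ be such that $\rho(A_0)\in\mf a$ and $\rho|_{\Gamma_g}$ is maximal. Put $x_i=\varepsilon_i(\rho(A_0))$. Then $\pm x_1,\dots,\pm x_r$ are the weights of a sum of even-dimensional irreducible $\mf{sl}(2,\R)$-modules. In particular, all $x_i$ are odd.
\end{lemma}

\begin{proof}
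By Fact~\ref{fact:BIW} and Propositions~\ref{prop:regular} and~\ref{prop:cone}, there is $\zeta$ as in Proposition~\ref{prop:definite}. It commutes with $\rho(SL(2,\R))$, since $\Gamma_g$ is Zariski-dense in $SL(2,\R)$. The assertion is invariant under conjugation. So we may take $\theta$ and $\mf a$ from Proposition~\ref{prop:definite}, and conjugate $\rho$ in $L^0$ so that it is compatible with $\theta$ and $\rho(A_0)\in\mf a$.

By Lemma~\ref{lem:modules} with one factor, $\mf u$ is a sum of even-dimensional irreducible modules. Its weights are the $\pm x_i$, each repeated $\frac12\dim\g_{\varepsilon_1}$ times. A symmetric multiset of odd integers consists of the weights of a module if and only if the multiplicities of $1,3,5,\dots$ are non-increasing. This property is preserved when all multiplicities are divided by a common factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
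The real reductive group $G^\rho_{\even}$ contains the image of $\rho$, and $\ad\rho(A_0)$ has only even eigenvalues on its Lie algebra. By Lemma~\ref{lem:odd}, $\rho|_{\Gamma_g}$ is not obstructed in $G^\rho_{\even}$. Apply Theorem~\ref{thm:deform} to this group.
\end{proof}

\section{Zariski-dense discontinuous surface groups}\label{sec:disc}

\subsection{Lemmas for the proof of Theorem \ref{thm:proper}}

\begin{definition}
We call $\rho\colon\Gamma_g\to G$ \emph{tame} if:
\begin{enumerate}
\item $\mu(\rho(\gamma\gamma'))-\mu(\rho(\gamma))-\mu(\rho(\gamma'))$ is bounded over all pairs with $|\gamma\gamma'|=|\gamma|+|\gamma'|$;
\item for each simple restricted root $\alpha$, the function $\alpha(\mu(\rho(\gamma)))$ either is bounded or tends to infinity with $|\gamma|$.
\end{enumerate}
\end{definition}

By the Morse lemma, a quasi-isometric embedding into a simple group of real rank one is tame. The next lemma is a variant of Kassel's estimate \cite{Kas} for representations that factor through such a group. We need it for products of rank one groups, so we include a proof. It uses a crude form of the avalanche principle of Goldstein--Schlag \cite{GS}.

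\begin{lemma}\label{lem:stable}
Let $\rho$ be tame and $\delta>0$. There is $M$ such that, for all $\varphi$ close enough to $\rho$,
\[
\|\mu(\varphi(\gamma))-\mu(\rho(\gamma))\|\leq\delta|\gamma|+M\qquad(\gamma\in\Gamma_g).
\]
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be matrices of norm $1$ whose second singular values are at most $\epsilon$, and suppose $\|P_jP_{j+1}\|\geq\eta$ for all $j$, where $0<\eta\leq1$. We first show that, if $\epsilon$ is small in terms of $\eta$, then
\begin{equation}\label{eq:avalanche}
\|P_1\cdots P_m\|\geq(\eta/2)^m.
\end{equation}
Write $P_j=u_jv_j^*+E_j$, with $u_j,v_j$ unit vectors, $\|E_j\|\leq\epsilon$ and $u_j^*E_j=0$. Then $|v_j^*u_{j+1}|\geq\eta-2\epsilon$. Suppose that $y$ is a unit vector with $|v_{j+1}^*y|\geq\eta/2$. Then $y'=P_{j+1}y=c(u_{j+1}+e)$ with $|c|\geq\eta/2$, $e\perp u_{j+1}$ and $\|e\|\leq2\epsilon/\eta$. So $\|y'\|\geq\eta/2$, and $|v_j^*y'|\geq(\eta/2)\|y'\|$ for small $\epsilon$. Starting from $y=v_m$ and iterating gives \eqref{eq:avalanche}.

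Let $\tau$ be an irreducible rational representation of $\mathbf G$, with highest restricted weight $\chi$. Such weights span $\mf a^*$, so it suffices to estimate $\chi\circ\mu$. For a suitable norm, the singular values of $\tau(x)$ are the numbers $e^{\lambda(\mu(x))}$, where $\lambda$ runs over the restricted weights. By (ii), each function $(\chi-\lambda)\circ\mu\circ\rho$ is bounded or tends to infinity. Let $d$ be the number of weights of the first kind, counted with multiplicity.

Fix a large integer $R$; the implied constants below do not depend on it. Take $\varphi$ so close to $\rho$ that $\|\mu(\varphi(\gamma))-\mu(\rho(\gamma))\|\leq1$ for $|\gamma|\leq2R$. Cut a geodesic word as $\gamma=\gamma_1\cdots\gamma_m\gamma'$, with $|\gamma_j|=R$ and $|\gamma'|<R$. Put $x_j=\varphi(\gamma_j)$ and $P_j=\bigwedge^d\tau(x_j)$. Then
\begin{align*}
\log\|P_j\|&=d\,\chi(\mu(x_j))+O(1),\\
\log\|P_jP_{j+1}\|&=\log\|P_j\|+\log\|P_{j+1}\|+O(1),
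\end{align*}
where the second line uses (i). The ratio of the second singular value of $P_j$ to the first tends to $0$ uniformly as $R\to\infty$. So \eqref{eq:avalanche} applies to the matrices $P_j/\|P_j\|$, and
\begin{align*}
\sum_j\chi(\mu(x_j))\geq\chi(\mu(x_1\cdots x_m))&\geq\frac1d\log\|P_1\cdots P_m\|\\
&\geq\sum_j\chi(\mu(x_j))-O(m).
\end{align*}
Using (i) again, we get $\chi(\mu(\varphi(\gamma)))=\chi(\mu(\rho(\gamma)))+O(m+R)$. Since $m\leq|\gamma|/R$, the lemma follows.
\end{proof}

Let $S$ be $SL(2,\C)$ or $SU(2,1)$. Its symmetric space contains a totally geodesic real hyperbolic plane, which we take to be Lagrangian in the second case. Scale the metric so that this plane has curvature $-1$, and take the base point $o$ on it. Let $\rho_0\colon\Gamma_g\subset SL(2,\R)\to S$ be the corresponding representation. For $\rho\colon\Gamma_g\to S$ put $\ell_\rho(\gamma)=d(o,\rho(\gamma)o)$. The function $\ell_0=\ell_{\rho_0}$ is the displacement function of $\Gamma_g$ on the hyperbolic plane, for either choice of $S$.

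\begin{lemma}\label{lem:shorten}
For every $\delta>0$ there are $c,M>0$ and a tame representation $\rho\colon\Gamma_g\to S$, joined to $\rho_0$ by a path, such that
\[
c|\gamma|-M\leq\ell_0(\gamma)-\ell_\rho(\gamma)\leq\delta|\gamma|+M\qquad(\gamma\in\Gamma_g).
\]
\end{lemma}

\begin{proof}
Let $ds^2$ be the hyperbolic metric of $\Sigma_g$. Let $U\neq0$ be a holomorphic differential of degree $d$, where $d=2$ for $SL(2,\C)$ and $d=3$ for $SU(2,1)$. We use the constructions of Uhlenbeck \cite{Uhl} and Loftin--McIntosh \cite{LM}. With a suitable normalization of $|U|$, a solution $u$ of the Gauss equation
\[
\Delta u=e^{2u}-1+t^2|U|^2e^{-2(d-1)u}
\]
determines an equivariant isometric immersion of $(\widetilde\Sigma_g,e^{2u}ds^2)$ into the symmetric space of $S$. This immersion is minimal for $d=2$ and minimal Lagrangian for $d=3$. Its holonomy depends continuously on $(t,u)$, and $(t,u)=(0,0)$ gives the plane above.

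The linearization $\Delta-2$ at $(0,0)$ is invertible. So for small $t$ there is a continuous family of solutions $u_t$ with $u_0=0$. Their holonomies lift to a path $\rho_t\colon\Gamma_g\to S$ starting at $\rho_0$. Write $e^{2u_t}-1=f_tu_t$ with $f_t>0$. For $t\neq0$, the function $(\Delta-f_t)u_t$ is non-negative and not identically zero. The strong maximum principle gives $u_t<0$ everywhere. Thus the immersion is Lipschitz for $ds^2$ with constant $\max e^{u_t}<1$, which gives the lower bound for $\rho=\rho_t$.

The upper bound holds for small $t$ by Lemma~\ref{lem:stable}. Applied with a small enough $\delta$, it also shows that $\rho_t$ is a quasi-isometric embedding, hence tame.
\end{proof}

Boche\'nski and Morita \cite{BM} had the idea of leaving $W\ah$ by uniformly shortening one factor; they used the deformations of \cite{DGK}. We shorten many factors, at widely separated scales.

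\begin{lemma}\label{lem:scales}
In the setting of Theorem~\ref{thm:proper}, there are $\rho_i\colon\Gamma_g\to S_i$, each joined to $\rho_0$ by a path, such that $\rho(\gamma)=\psi(\gamma,\rho_1(\gamma),\dots,\rho_k(\gamma))$ is tame and, for some $c,M>0$,
\begin{equation}\label{eq:sharp}
d(\mu(\rho(\gamma)),W\ah)\geq c|\gamma|-M\qquad(\gamma\in\Gamma_g).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi$ is compatible with Cartan involutions. Then there are vectors $v_0,\dots,v_k$ spanning $\mf a_\psi$ such that $\rho(\gamma)\in K\exp(v(\gamma))K$, where
\[
v=\ell_0v_0+\sum_{i\geq1}\ell_{\rho_i}v_i=\sum_{i\geq0}e_iv'_i.
\]
Here $e_0=\ell_0$ and $v'_0=v_0+\dots+v_k$, while $e_i=\ell_0-\ell_{\rho_i}$ and $v'_i=-v_i$ for $i\geq1$. The $v_i'$ also span $\mf a_\psi$.

For each $w\in W$, choose a linear form that vanishes on $w\ah$ but not on $\mf a_\psi$. Let $\mathcal F$ be the finite set consisting of these forms and of all restricted roots that do not vanish on $\mf a_\psi$. Fix a small $\epsilon>0$, and choose $c_0>0$ with $e_0(\gamma)\geq c_0|\gamma|-O(1)$. By Lemma~\ref{lem:shorten}, we can choose tame $\rho_1,\dots,\rho_k$ and $c_1,\dots,c_k>0$ successively, so that
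\[
c_i|\gamma|-O(1)\leq e_i(\gamma)\leq\epsilon\min(c_0,\dots,c_{i-1})\,|\gamma|+O(1).
\]
For $\lambda\in\mathcal F$, let $i$ be the least index with $\lambda(v_i')\neq0$. If $\epsilon$ is small in terms of $\mathcal F$ and the $v'_j$, the $i$-th term dominates:
\begin{equation}\label{eq:dominate}
\lambda(v(\gamma))/\lambda(v'_i)\geq\tfrac12c_i|\gamma|-O(1).
\end{equation}
Since $\mu(\rho(\gamma))\in Wv(\gamma)$, this gives \eqref{eq:sharp}.

By \eqref{eq:dominate}, each root either vanishes on all $v(\gamma)$, or tends to $+\infty$, or tends to $-\infty$. Hence there is a single $w\in W$ with $\mu(\rho(\gamma))=wv(\gamma)$ for all but finitely many $\gamma$. Condition (ii) of tameness follows. So does (i), because it holds for $\ell_0$ and for each $\ell_{\rho_i}$.
\end{proof}

\begin{lemma}\label{lem:factor}
For each simple ideal $\g_j$, let $V_j$ be a subspace of $\mf a\cap\g_j$. If $\bigoplus V_j\not\subset W\ah$, then $V_j\not\subset W\ah$ for some $j$.
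\end{lemma}

\begin{proof}
A subspace contained in a finite union of subspaces lies in one of them. So if every $V_j$ lies in $W\ah$, there are $w_j\in W$ with $w_jV_j\subset\ah$. We may take $w_j$ in the Weyl group of $\g_j$. The product of the $w_j$ then maps $\bigoplus V_j$ into $\ah$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proper}}

\begin{proof}
Apply Lemma~\ref{lem:factor} to the projections of $\mf a_\psi$. It allows us to replace $\psi$ by one of its components, so we may assume that $\psi$ takes values in a single simple ideal $\g_1$. Let $\rho$ be given by Lemma~\ref{lem:scales}.

\emph{Case 1: $\rho$ is not obstructed.} By Theorem~\ref{thm:deform}, there are Zariski-dense representations $\varphi$ arbitrarily close to $\rho$. By Lemma~\ref{lem:stable}, we can choose one that satisfies \eqref{eq:sharp}, with other constants. Since $\Gamma_g$ is torsion-free, $\varphi$ is discrete and faithful. Its image acts properly on $G/H$ by Fact~\ref{fact:proper}, and hence also freely.

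\emph{Case 2: $\rho$ is obstructed.} Then $\g_1$ is Hermitian of non-tube type, say of rank $r$, and $\rho$ is maximal in $G_1$. The group $SL(2,\C)$ is not Hermitian. The representations $\rho_i$ into $SU(2,1)$ have Toledo invariant $0$, because $\rho_0$ preserves a Lagrangian plane. Let $\sigma$ be the restriction of $\psi$ to $SL(2,\R)$. By \eqref{eq:linear}, $\sigma|_{\Gamma_g}$ is maximal in $G_1$. Its centralizer in $G_1$ is compact by Fact~\ref{fact:BIW}. Therefore:
\begin{itemize}
\item[$(**)$] Case 2 can occur only if $\psi$ is trivial on $S_1\times\dots\times S_k$.
\end{itemize}
In particular $\sigma(A_0)\notin W\ah$. After applying an element of $W$, write $\sigma(A_0)=(x_1,\dots,x_r)$ in the coordinates $\varepsilon_i$, with $x_1\geq\dots\geq x_r\geq0$.

By Lemma~\ref{lem:odd}, the $\pm x_i$ are the weights of a sum of even-dimensional irreducible modules. Lowering the dimension of a largest summand by $2$, we see that the same holds for $\pm x_2,\dots,\pm x_r$. Such modules are real and symplectic. So there is a homomorphism $\sigma'\colon\mf{sl}(2,\R)\to\mf{sp}(2r-2,\R)$ with $\sigma'(A_0)=(x_2,\dots,x_r)$; it is trivial if $r=1$.

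By \cite[Th\'eor\`eme 7.2]{BT}, $\g_1$ has a split subalgebra $\mf{sp}(2r,\R)$ with Cartan subalgebra $\mf a\cap\g_1$ and root system $C_r$. Consider its subalgebra $\mf{sp}(2r-2,\R)$ for the indices $2,\dots,r$. It commutes with the root spaces of $\pm\varepsilon_1$ and $\pm2\varepsilon_1$, because the relevant sums are not roots. The subalgebra generated by these four root spaces contains a copy of $\mf{su}(2,1)$ through $(1,0,\dots,0)$ \cite[Chapter IX, Theorem 3.1]{Hel}. We obtain a homomorphism
\[
\psi'\colon SL(2,\R)\times SU(2,1)\to G
\]
for which $\mf a_{\psi'}$ is spanned by $(0,x_2,\dots,x_r)$ and $(1,0,\dots,0)$. This subspace contains $\sigma(A_0)$, so $\mf a_{\psi'}\not\subset W\ah$. We now repeat the argument with $\psi'$ in place of $\psi$. By $(**)$, it falls under Case 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is Fact~\ref{fact:benoist}. Assume (i). If $G/H$ is symmetric, it has a proper $SL(2,\R)$-action (\cite{Oku13}; see \cite[Theorem 5.4]{KOT} for reductive $G$), and Corollary~\ref{cor:sl2} applies.

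In the other case, Lemma~\ref{lem:factor} gives $j$ such that $\mf b_j=\mf b\cap\g_j\not\subset W\ah$. Put $\mf a_j=\mf a\cap\g_j$. We find a homomorphism $\psi$ into $\g_j$ to which Theorem~\ref{thm:proper} applies.

Suppose that $\g_j$ is complex. The longest element of its Weyl group is a product of reflections in strongly orthogonal roots $\beta_1,\dots,\beta_k$ (Kostant's cascade). Their coroots span $\mf b_j$, and their root subalgebras commute. This gives $\psi\colon SL(2,\C)^k\to G$ with $\mf a_\psi=\mf b_j$. The same works for $\mf{sl}(n,\mathbb H)$, through its subalgebra $\mf{sl}(n,\C)$.

The following subalgebras have full real rank, and so give $\mf a_\psi=\mf a_j$:
\begin{align*}
\mf{sl}(2,\C)^q&\subset\mf{sp}(1,1)^q\subset\mf{sp}(p,q)&&(p\geq q),\\
\mf{su}(1,1)\oplus\mf{su}(2,1)^{q-1}&\subset\mf{su}(p,q)&&(p\geq2q-1),\\
\mf{so}(2,1)\oplus\mf{so}(3,1)^{q-1}&\subset\mf{so}(p,q)&&(p\geq3q-1),\\
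\mf{so}(3,1)^4&\subset\mf{so}(12,4)\subset\mf e_{8(-24)}.
\end{align*}

Finally, let $\g_j$ have real rank at most $2$. Every restricted coroot is the image of $A_0$ under a homomorphism $\mf{sl}(2,\R)\to\g_j$. So it suffices to find a coroot outside $W\ah$. If $\dim\mf b_j=1$, then $\mf b_j$ is spanned by the coroot of the highest root. If $\dim\mf b_j=2$, the root system is $B_2$, $BC_2$ or $G_2$, and the lines spanned by coroots form two $W$-orbits. The set $W\ah\cap\mf a_j=W(\ah\cap\mf a_j)$ contains at most one orbit of lines, so it misses some coroot.
\end{proof}

\section{Example}\label{sec:example}

Let $G$ be a complex simple group with $w_0=-1$, that is, of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ or $G_2$. Then $\mf b=\mf a$. By Theorem~\ref{thm:criterion}, $G/H$ has Zariski-dense discontinuous surface groups of every genus whenever $\rank_\R H<\rank_\R G$. When the ranks are equal, all discontinuous groups are finite \cite{Kob89}. These surface groups need not come from a proper action of $SL(2,\R)$.

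\begin{claim}
For $n\geq10$, the space
\[
G/H=Sp(2n,\C)\big/\big(SL(4,\C)\times Sp(2n-8,\C)\big)
\]
has Zariski-dense discontinuous surface groups of every genus $g\geq2$, but no proper $SL(2,\R)$-action via a homomorphism to $G$.
\end{claim}

\begin{proof}
Here $\mf a=\R^n$, the group $W$ consists of signed permutations, and $\ah=\{t_1+t_2+t_3+t_4=0\}$. The first assertion follows from the remark above.

Let $\rho\colon SL(2,\R)\to G$ satisfy $\rho(A_0)=(t_1,\dots,t_n)\in\mf a_+$. The $\pm t_i$ are the weights of an $\mf{sl}(2,\R)$-module. If $t_1\geq7$, then $t_1-2$, $t_1-4$ and $t_1-6$ also occur as coordinates, and
\[
t_1-(t_1-2)-(t_1-4)+(t_1-6)=0.
\]
Otherwise the $n\geq10$ coordinates take at most seven values, so there are two disjoint pairs of equal coordinates. In both cases $\rho(A_0)\in W\ah$, and the action is not proper by Fact~\ref{fact:proper}.
\end{proof}

Our construction has no room for a second factor $SL(2,\R)$, because Lemma~\ref{lem:shorten} fails for that group: one closed hyperbolic surface cannot be uniformly shorter than another of the same genus. This is why Theorem~\ref{thm:criterion} omits, among others, the split real groups of rank at least $3$ when $G/H$ is not symmetric. The following real form of the example is a test case for \cite[Problem 5.7]{KOT} and \cite[Conjecture 5.1]{BM} that we cannot decide.

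\begin{problem}
For large $n$, does $Sp(2n,\R)/(SL(4,\R)\times Sp(2n-8,\R))$ have a discontinuous group isomorphic to $\Gamma_g$ for some $g\geq2$?
\end{problem}

\end{document}
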